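\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Sums of Powers Which Leave No Gaps.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Take $q>1$ and an integer $m\ge1$. Let $y_0<y_1<\dots$ be all the finite sums $\sum_{k\ge0}\varepsilon_kq^k$ with digits $\varepsilon_k\in\{0,\dots,m\}$, and put
$$L_m(q)=\limsup_{n\to\infty}\,(y_{n+1}-y_n).$$
In 1990 Erd\H{o}s, Jo\'o and Komornik \cite{EJK1} asked for which $q$ one has $L_1(q)=0$.

This fails for Pisot numbers and for $q\ge\varphi=(1+\sqrt5)/2$. It holds for $q=\sqrt2$ \cite{EJK2} and for $q\le2^{1/3}$ \cite{AK}. Feng \cite{F} proved that $L_m(q)=0$ if $q<\sqrt{m+1}$ and $q^2$ is not a Pisot number. For large $m$, the non-Pisot bases up to about $m/3$ are covered by \cite{EK}.

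For $m=1$ these proofs split the powers into at least two classes, each of which must have bounded gaps, so they stop at $\sqrt2$. The same splitting gives the threshold $1/\sqrt2$ for continuous densities of Bernoulli convolutions in \cite{S}. To our knowledge, $L_1(q)=0$ was not known to hold for any $q\in(\sqrt2,\varphi)$.

Let $G(m)$ be Baker's generalized golden ratio \cite{B}: $G(2k)=k+1$, and $G(2k+1)$ is the positive root of $q^2=(k+1)(q+1)$. Thus $G(1)=\varphi$. We answer the question for almost every base and for every $m$.

\begin{thm}\label{main}
(1) $L_m(q)=0$ for almost every $q\in(1,G(m))$.\\
(2) The exceptional set is meagre, and its part in any compact subinterval of $(1,G(m))$ has Hausdorff dimension less than $1$.\\
(3) $L_m(q)>0$ for every $q\ge G(m)$.
\end{thm}

The problem has an older integer counterpart. A sequence is {\it complete} if every large integer is a sum of its terms with distinct indices. Graham conjectured that $\fl{tq^k}$ is complete for all $t>0$ and $1<q<\varphi$; see \cite{EG}. The work \cite{G} and its continuation \cite{vD} give completeness for $t$ below a bound depending on $q$. Criteria which split the sequence into several parts, as in \cite{BS}, cannot pass $\sqrt2$. We prove the conjecture almost everywhere.

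\begin{thm}\label{graham}
(1) The sequence $(\fl{tq^k})_{k\ge0}$ is complete for all $(t,q)$ in an open subset of $(0,\infty)\times(1,\varphi)$ of full measure.\\
(2) Let $J\subset(1,\varphi)$ be a compact interval. The pairs with $q\in J$ for which the sequence is incomplete, although no prime divides all its large terms, form a set of Hausdorff dimension less than $2$.
\end{thm}

Neither exceptional set is empty, as the Addendum explains. We do not identify these sets, and we do not decide any individual base such as $3/2$.

Our starting point is the general position argument which Kamalutdinov, Tetenov and Vaulin \cite{KTV} used to remove self-intersections of self-similar curves. If the relative position of two pieces depends on a parameter in a bi-Lipschitz way, then the addresses of a common point determine the parameter. So it is enough to count addresses. We apply this to coinciding gaps instead of coinciding points, by means of three statements.

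Fix a compact interval $J\subset(1,G(m))$. For $q\in J$ put
$$R=\frac m{q-1},\qquad I(q)=[\eta,R-\eta],\qquad I^*(q)=[2\eta,R-2\eta],$$
where the small number $\eta>0$ is chosen in Section 2. A {\it word} of length $b$ is a polynomial $w(z)=\sum_{0\le j<b}w_jz^j$ with $w_j\in\{0,\dots,m\}$.

The first statement supplies {\bf pairs of pieces with a prescribed relative speed}.

\begin{prop}\label{fork}
There are $b_0$ and $C_0$ with the following property. For any $q\in J$, $x\in I(q)$ and integers $b_0\le l\le b$, there are words $v,w$ of length $b$ such that $q^bx-v(q)$ and $q^bx-w(q)$ lie in $I^*(q)$, and
$$C_0^{-1}q^l\le q\,|v'(q)-w'(q)|\le C_0q^l .$$
\end{prop}

The second is a standard {\bf separation estimate}, of the kind used in \cite{H}.

\begin{prop}\label{sep}
There are a constant $\Lambda$ and a set $F\subset J$ with $\dim_HF\le1/2$ such that, for $q\in J\setminus F$ and all large $h$, every nonzero polynomial $P$ of degree less than $h$ with coefficients in $\{-m,\dots,m\}$ satisfies $|P(q)|\ge e^{-\Lambda h}$.
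\end{prop}

The third and principal one is a {\bf general position theorem for gaps}. It treats together the {\it real case} $a_k=tq^k$ and the {\it integer case} $a_k=\fl{tq^k}$. For $p=(t,q)$ write
$$Y_n(p)=\Big\{\sum_{0\le k<n}\varepsilon_ka_k:\ \varepsilon_k\in\{0,\dots,m\}\Big\}.$$

\begin{thm}\label{genpos}
There are $H,c>0$, depending only on $m$ and $J$, such that the following subsets of $(0,\infty)\times J$ have Hausdorff dimension at most $2-c$.\\
{\bf (R)} In the real case: the set of $p$ such that, for infinitely many $n$, some $y\in tq^nI(q)$ has ${\rm dist}(y,Y_n(p))>H$.\\
{\bf (Z)} In the integer case: the set of $p$ such that no prime divides all large $a_k$ and, for infinitely many $n$, some integer $y\in tq^nI(q)$ is not in $Y_n(p)$.
\end{thm}

\section{Plan of the argument.}

Call a point $y$ as in (R) or (Z) a {\it hole} of level $n$. The set $Y_n$ is a union of translates of $Y_{n-b}$, one for each word of length $b$. A hole must be missed by all the translates which surround it. In this way it produces holes of level $n-b$, its {\it children}. We use four properties.

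\medskip
{\bf(A1)} The picture of $Y_{n-b}$ around a child is a subset of the picture of $Y_n$ around its parent. Seen in a fixed window at a fixed resolution, the picture can shrink only a bounded number of times.

\medskip
{\bf(A2)} A list of about $q^b$ words is enough to provide every hole with a child.

\medskip
{\bf(A3)} Suppose that all children of a hole have the same picture as the hole itself. Then different translates of $Y_{n-b}$ are aligned, and this alignment determines one of the two coordinates of the parameter at the next scale.

\medskip
{\bf(A4)} A single hole has exponentially many separated descendants.

\medskip
At level $n$ the parameter domain splits into cells of size about $q^{-n}$. By (A1)--(A3), there are at most about $q^{2n}$ pairs consisting of a cell and a hole. One factor $q^n$ counts the addresses from (A2). The other counts the free coordinate, which only rescales the sequence.

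In \cite{KTV} the set of addresses is strictly smaller than the set of parameters. Here the two have the same size, and (A4) breaks the tie: each bad cell has been counted exponentially many times.

\section{Choosing the constants, the cells and the holes.}

The letter $C$, with or without an index, denotes constants depending only on $m$ and $J$. The remaining choices are made in the following order.

First comes a block length $b\ge b_0$ (Section 4.1) and an integer $H$ (Lemma \ref{rigid}). Both depend only on $m$ and $J$. Next comes a rectangle $\Pi=[t_-,t_+]\times[q_-,q_+]\subset(0,\infty)\times J$, then an integer $k_0$, and finally an integer $K$. The words ``large $n$'' and the symbols $o(1)$ and $O(\cdot)$ are uniform over $\Pi$, but may depend on these choices.

In the integer case we consider only those $p\in\Pi$ for which
\begin{equation}\label{primes}
\text{for each prime }\pi\le H,\text{ at least }H\text{ of }a_0,\dots,a_{k_0}\text{ are not divisible by }\pi .
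\end{equation}
Every $p$ in the set (Z) satisfies this for some $k_0$.

\subsection{The margin $\eta$.}

We choose $\eta>0$ so that, for all $q\in J$,
\begin{gather}
R-4\eta>1,\qquad 2q\eta<R-2\eta,\label{e1}\\
q(1+2\eta)-m<R-1-2\eta,\label{e2}\\
2-R+4\eta<q-1,\label{e3}\\
R-4\eta>2\ \ (m\text{ even}),\qquad q(2-R+4\eta)<R-1-4\eta\ \ (m\text{ odd}).\label{e4}
\end{gather}
By compactness it suffices to check these inequalities at $\eta=0$.

Inequality \eqref{e1} follows from $q<m+1$. For $m=1$, \eqref{e2} says $q(q-1)<1$. For $m\ge2$ it follows from $q<G(m)\le m$ and $R>1$. Inequality \eqref{e3} says $(q-1)+m/(q-1)>2$, which fails only for $m=1$, $q=2$. Finally, \eqref{e4} is equivalent to $q<G(m)$.

\subsection{The cells.}

Two parameters $p=(t,q)$ and $\tilde p=(\tilde t,\tilde q)$ in $\Pi$ lie in the same {\it $n$-cell} if $\fl{tq^k}=\fl{\tilde t\tilde q^k}$ for $0\le k<n$. Objects attached to $\tilde p$ carry a tilde. Define the {\it $n$-coordinates} $(A,B)$ of $\tilde p$ relative to $p$ by
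$$\tilde t\tilde q^{\,n+j}=tq^{n+j}\exp\frac{A+Bj}{tq^n}\qquad(j\in\zz).$$
They are affine functions of $(\log\tilde t,\log\tilde q)$. For bounded $A$ and $B$ the exponent is $O(nq^{-n})$ when $-n\le j\le b$, so
\begin{equation}\label{lin}
\tilde t\tilde q^{\,n+j}-tq^{n+j}=(A+Bj)\,q^j\,(1+o(1))\qquad(-n\le j\le b).
\end{equation}

\begin{lem}\label{cell}
If $n$ is large and $p,\tilde p$ lie in the same $n$-cell, then
$$|A|,|B|\le C,\qquad\sum_{k<n}|a_k-\tilde a_k|\le C,\qquad|p-\tilde p|=O(nq_-^{-n}).$$
\end{lem}

\begin{proof}
For $j=-1,-2$ the numbers $tq^{n+j}$ and $\tilde t\tilde q^{\,n+j}$ differ by less than $1$. Hence $|A+Bj|\le2q^{-j}$ for these $j$, which bounds $A$ and $B$. The sum vanishes in the integer case, and is bounded by means of \eqref{lin} in the real case. Lastly, $\log(\tilde q/q)=B/(tq^n)$ and $\log(\tilde t/t)=(A-Bn)/(tq^n)$.
\end{proof}

\subsection{The holes and their ranks.}

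A {\it hole of level $n$} is a pair $(p,y)$ with $p\in\Pi$ and $y\in tq^nI(q)$ such that ${\rm dist}(y,Y_n(p))>H$ in the real case, and $y\in\zz\setminus Y_n(p)$ in the integer case.

Its {\it picture} is the set $Z=Y_n(p)-y$. Its {\it rank} is the number of intervals $[i,i+1)$, with $i\in\zz$ and $-K\le i<K$, which meet $Z$. Its {\it state} is the pair formed by the $n$-cell of $p$ and the integer $\fl y$.

For a word $w$ of length $h\le n$ put
$$y_w=y-\sum_{j<h}w_ja_{n-h+j},\qquad Z_w=Y_{n-h}(p)-y_w .$$
Clearly $Z_w\subset Z$. So, if $y_w\in tq^{n-h}I(q)$, then $(p,y_w)$ is a hole of level $n-h$ whose rank is no greater. This is (A1). We call such a hole a {\it descendant} of $(p,y)$, and a {\it child} if $h=b$.

A hole is {\it stable} if all its children have the same rank as the hole itself. In that case $Z$ and the pictures of all the children meet the same unit intervals in $[-K,K)$.

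With $x=y/(tq^n)$, we have in both cases
\begin{equation}\label{norm}
\frac{y_w}{tq^{n-h}}=q^hx-w(q)+o(1)\qquad(h\le b).
\end{equation}
Therefore the words of Proposition \ref{fork} give descendants once $n$ exceeds a threshold which does not depend on $K$. Pass to children until the level falls below this threshold. The last value of $y$ is bounded, and $0$ belongs to every $Y_k$. So there is $K_1$, independent of $K$, such that
\begin{equation}\label{near}
\text{the picture of every hole meets }[-K_1,K_1].
\end{equation}

\section{Verifying the properties of the holes.}

\subsection{Forks: proof of Proposition \ref{fork}.}

A word $w$ of length $b$ defines the orbit $x_0=x$, $x_j=qx_{j-1}-w_{b-j}$, which ends at $x_b=q^bx-w(q)$. Since $qR=R+m$, the reflection $x\mapsto R-x$ exchanges the roles of the digits $d$ and $m-d$.

By \eqref{e1}, repeating the digit $0$ or the digit $m$ brings any point of $I(q)$ into $I^*(q)$ in a bounded number of steps, without leaving $I(q)$. For $x\in I^*(q)$ call a digit $d$ {\it allowed} if $qx-d\in I^*(q)$. The allowed digits are consecutive. At least one exists, because the intervals $I^*(q)+d$ cover $[2\eta,R+m-2\eta]$. Call $x$ a {\it fork} if at least two digits are allowed.

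\medskip
{\bf A fork is reached in a bounded number of steps.} This is the argument of \cite{EJK1,B} with a margin added. Suppose that only $d$ is allowed at $x$, and put $\hat x=qx-d$. Then $d=m$ or $\hat x<1+2\eta$. Also $d=0$ or $\hat x>R-1-2\eta$. So the step is of one of three kinds:

\smallskip
{\it low}: $d=0$ and $\hat x<1+2\eta$;

{\it high}: $d=m$ and $\hat x>R-1-2\eta$;

{\it central}: $R-1-2\eta<\hat x<1+2\eta$.

\smallskip
For even $m$ there are no central steps, by \eqref{e4}. For $m=2k+1$ a central step ends at a fork. Indeed, the digits $k$ and $k+1$ send $\hat x$ to $R/2\pm1/2+q(\hat x-R/2)$, and both points lie in $I^*(q)$ by \eqref{e4}.

By \eqref{e2} a low step cannot be followed by a high one. By symmetry a high step cannot be followed by a low one. A run of low steps multiplies $x\ge2\eta$ by $q$ each time, so its length is bounded. The same holds for high steps, and the claim follows.

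\medskip
{\bf The two words.} Make $b-l$ steps inside $I(q)$, continue to a fork, and use two consecutive allowed digits there. For a suitable $b_0$ we get two orbits $x_j$ and $\bar x_j$ which first differ at an index $i$ with $b-l<i<b-l+b_0$, and $x_i-\bar x_i=1$. Continue $x_j$ by the smallest allowed digits and $\bar x_j$ by the largest ones. Let $w$ and $v$ be the respective words.

Each later step of the first orbit either increases the point or ends above $R-1-2\eta$. Hence $x_j\ge\min(x_i,R-1-2\eta)$ for $j\ge i$. Symmetrically, $\bar x_j\le\max(\bar x_i,1+2\eta)$. Since $x_i\ge1+2\eta$ and $\bar x_i\le R-1-2\eta$, the differences $e_j=x_j-\bar x_j$ satisfy
$$-\max(0,\,2-R+4\eta)\le e_j\le R .$$
From $v_{b-j}-w_{b-j}=e_j-qe_{j-1}$ we obtain
$$v(z)-w(z)=e_b+(z-q)\sum_{j=i}^{b-1}e_jz^{b-1-j},\qquad q\,(v'(q)-w'(q))=\sum_{j=i}^{b-1}e_jq^{b-j}.$$
As $e_i=1$, the last sum lies between
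$$q^{b-i}\Big(1-\frac{\max(0,\,2-R+4\eta)}{q-1}\Big)\qquad\text{and}\qquad q^{b-i}\,\frac{qR}{q-1}.$$
By \eqref{e3} both bounds are comparable to $q^l$, uniformly on $J$. \qed

\subsection{A short list of words: checking (A2).}

\begin{lem}\label{net}
Every $q_0\in J$ has a neighbourhood in $J$ with the following property. If $[q_-,q_+]$ contains $q_0$ and lies in this neighbourhood, then there is a set $\mathcal G$ of at most $Cq_+^b$ words of length $b$ such that every hole of large level has a child $(p,y_g)$ with $g\in\mathcal G$.
\end{lem}

\begin{proof}
Take an $(\eta q_0^{-b}/4)$-net in $I(q_0)$ with at most $Cq_0^b$ points. For each of them take one word from Proposition \ref{fork}, and let $\mathcal G$ be the set of these words. By continuity, for $q$ close to $q_0$ and any $x\in I(q)$, some $g\in\mathcal G$ satisfies $q^bx-g(q)\in[3\eta/2,R-3\eta/2]$. Now apply \eqref{norm}.
\end{proof}

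\subsection{Proof of Proposition \ref{sep}; checking (A4).}

Fix $r$ with $1/\min J<r<1$ and put $Q(z)=z^{\deg P}P(1/z)$. Then $|Q(0)|\ge1$ and $|Q(z)|\le m/(1-|z|)$. By Jensen's formula, $Q$ has at most $k=k(m,J)$ zeros in the disc $|z|<r$.

Divide $Q$ by the Blaschke factors of these zeros for this disc. The quotient has no zeros there, is uniformly bounded, and has modulus at least $1$ at $0$. By Harnack's inequality its modulus is at least $C^{-1}$ for $|z|\le1/\min J$. Consequently $|P(q)|\ge|Q(1/q)|\ge C^{-1}\rho^k$ whenever $\rho\le1$ and $1/q$ is at distance at least $\rho$ from these zeros.

Take $\rho=(2m+1)^{-2h}$. For a given $h$, all the polynomials together have at most $k(2m+1)^h$ such zeros. So the set $F$ of those $q$ for which $1/q$ is within $\rho$ of one of them for infinitely many $h$ has dimension at most $1/2$. \qed

\medskip
Fix $\beta>0$ so small that $\beta b_0(\Lambda+\log q)\le\frac12\log q$ for all $q\in J$.

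\begin{lem}\label{many}
Let $p=(t,q)$ with $q\notin F$, and let $N$ be large in terms of $p$. If there is a hole $(p,y)$ of level $N$, then it has at least $2^{\fl{\beta N}}$ descendants of level $n=N-b_0\fl{\beta N}$ with pairwise different states.
\end{lem}

\begin{proof}
Note that $n\ge N/2$. By Proposition \ref{fork} with both lengths equal to $b_0$, and by \eqref{norm}, every hole of large level has descendants given by two different words of length $b_0$. Repeating this, we get $2^{\fl{\beta N}}$ words of length $h=N-n$ which give descendants. For any two of them,
$$|y_v-y_w|\ge tq^ne^{-\Lambda h}-mh\ge tq^{N/2}-mN\ge1.\qedhere$$
\end{proof}

\subsection{Stable holes determine the parameter: checking (A3).}

\begin{lem}\label{rigid}
For every $b\ge b_0$ there is an integer $H=H(m,J,b)$ such that the following holds if $K$ is large enough. Let $(p,y)$ and $(\tilde p,\tilde y)$ be stable holes of large level $n$. Suppose that one word $g$ gives children of both, and that these children have the same state. Then the $(n-b)$-coordinates of $\tilde p$ relative to $p$ satisfy
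$$|A|\le C,\qquad|B|\le Cb\,q^{-b}.$$
\end{lem}

\begin{proof}
Put $\nu=n-b$. The two parameters lie in the same $\nu$-cell, so $|A|,|B|\le C$ by Lemma \ref{cell}. For a word $w$ of length $b$ put
$$s(w)=y_w-\tilde y_w=y-\tilde y+\sum_{j<b}w_j(\tilde a_{\nu+j}-a_{\nu+j}).$$
Since $|s(g)|<1$, formula \eqref{lin} gives $|s(w)|\le K_0$ for all $w$, where $K_0=K_0(m,J,b)$.

In the integer case $Y_\nu(p)=Y_\nu(\tilde p)$, so $\tilde Z_w=Z_w+s(w)$. In the real case these two sets are within Hausdorff distance $C$, by Lemma \ref{cell}.

Take $b_0\le l\le b$ and the words $v,w$ which Proposition \ref{fork} provides for $q$ and $x=y/(tq^n)$. By \eqref{norm} they give children of $(p,y)$. They also give children of $(\tilde p,\tilde y)$, because $s$ is bounded, $\tilde t\tilde q^{\,\nu}/(tq^\nu)=1+o(1)$ and $\tilde q-q=o(1)$. Put $T=s(v)-s(w)$. We claim that, for some $C_1\ge1$:

\medskip
(i) $|T-Bq(v'(q)-w'(q))|\le C_1b$;

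(ii) if $z\in Z$ and $|z|\le K/2$, then $Z$ has a point within $C_1$ of $z+T$ and a point within $C_1$ of $z-T$; in the integer case $z\pm T\in Z$.

\medskip
By \eqref{lin}, $T$ differs from $A(v(q)-w(q))+Bq(v'(q)-w'(q))$ by at most $mb+o(1)$, where $mb$ accounts for the integer parts. Since $|v(q)-w(q)|\le R$, we get (i).

For (ii) we pass through four sets. By stability of $(p,y)$, there is $z_1\in Z_v$ with $\fl{z_1}=\fl z$. There is $z_2\in\tilde Z_v$ within $C$ of $z_1+s(v)$, and $|z_2|<K$ if $K$ is large. By stability of $(\tilde p,\tilde y)$, there is $z_3\in\tilde Z_w$ with $\fl{z_3}=\fl{z_2}$. Finally, there is $z_4\in Z_w\subset Z$ within $C$ of $z_3-s(w)$. Thus $|z_4-z-T|\le2C+2$. In the integer case all these points are integers and each step is exact. Exchanging $v$ and $w$ gives the statement for $-T$.

\medskip
Now suppose that $|B|q^b\ge4C_0C_1b$. Let $l$ be the least integer in $[b_0,b]$ with $|B|q^l\ge4C_0C_1b$. Then $|B|q^l\le Cb$: this follows from minimality if $l>b_0$, and from $|B|\le C$ if $l=b_0$. By (i) and Proposition \ref{fork},
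$$3C_1b\le|T|\le C_2b .$$
Neither $C_1$ nor $C_2$ depends on $H$. We set $H=\lceil(C_1+C_2)b\rceil$. By \eqref{near} there is $z_0\in Z$ with $|z_0|\le K_1$, and we may assume $K_1\le K/2$.

\medskip
{\bf The real case.} Start from $z_0$. As long as the current point lies outside $[-H,H]$, (ii) lets us move it inside $Z$ towards $0$, by a step of length between $1$ and $H$. So $Z$ meets $[-H,H]$. This contradicts the definition of a hole.

\medskip
{\bf The integer case.} Write $z_0=\sum_{k<n}\varepsilon_ka_k-y$. For each $k\le k_0$ choose $\sigma_k=\pm1$ so that $\varepsilon_k+\sigma_k$ is again a digit. Adding to $z_0$ any subset sum of the numbers $\sigma_ka_k$, $k\le k_0$, gives a point of $Z$. This point lies in $[-K/2,K/2]$ if $K$ is large.

These subset sums cover all residues modulo $T$. To see this, introduce the terms one at a time, and let $X$ be the set of residues obtained so far. If $X\ne\zz/T\zz$, the translations which preserve $X$ form a proper subgroup. This subgroup consists of multiples of some prime $\pi$ dividing $T$. Any unused term not divisible by $\pi$ therefore enlarges $X$. Fewer than $|T|\le H$ terms are used in all, so by \eqref{primes} such a term is always available.

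Hence $Z\cap[-K/2,K/2]$ contains a multiple of $T$. Repeated use of (ii) gives $0\in Z$, which again contradicts the definition of a hole.

\medskip
In both cases we conclude that $|B|q^b<4C_0C_1b$.
\end{proof}

\section{Proofs of the main Theorems.}

\subsection{Counting the states.}

Take $\Pi$ as in Lemma \ref{net}, and $H,K$ as in Lemma \ref{rigid}. Let $S_n(r)$ be the number of states of holes of level $n$ and rank at most $r$. It is finite, and $S_n(-1)=0$.

\begin{lem}\label{count}
There are $C_3=C_3(m,J)$ and $D=D(m,J,b)$ such that, for large $n$,
$$S_n(r)\le C_3b^4q_+^{2b}\,S_{n-b}(r)+D\,S_{n-b}(r-1).$$
\end{lem}

\begin{proof}
Put $\nu=n-b$. We recover the state of a hole from the state of one of its children and the corresponding word. Once the $n$-cell is known as well, Lemma \ref{cell} leaves at most $C$ values for $\fl y$. So it remains to count words and $n$-cells.

An unstable hole of rank at most $r$ has a child of rank at most $r-1$. There are $(m+1)^b$ words. By \eqref{lin}, the number of $n$-cells in a $\nu$-cell is bounded in terms of $m$, $J$ and $b$. This gives the second term.

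A stable hole has a child given by some $g\in\mathcal G$. Fix $g$, the state of this child, and one stable hole $(p,y)$ with these data. By Lemma \ref{rigid}, the $\nu$-coordinates of all the other such holes lie in the rectangle $|A|\le C$, $|B|\le Cbq^{-b}$. Cover it by $Cb^2q^b$ rectangles with sides $q^{-b}$ and $q^{-b}/b$.

On each small rectangle every number $\tilde t\tilde q^{\,\nu+j}$, $0\le j<b$, varies by at most $3$, by \eqref{lin}. Its level sets are straight lines in the plane $(A,B)$. So the $b$ new integer parts are constant on the faces, edges and vertices of an arrangement of at most $4b$ lines, and there are at most $Cb^2$ of these. Altogether we get at most $Cb^4q_+^b$ cells of level $n$. Multiplying by $\#\mathcal G\le Cq_+^b$ gives the first term.
\end{proof}

We now fix $b\ge b_0$ so that $C_3b^4\le2^{\beta b/4}$. This also fixes $H$. We further require $(q_+/q_-)^2\le2^{\beta/4}$. All ranks are at most $2K$. Induction on $r$ in Lemma \ref{count} therefore shows that the total number of states of level $n$ is
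\begin{equation}\label{total}
S_n(2K)=O\big(n^{2K}q_+^{2n}\,2^{\beta n/4}\big)=O\big(n^{2K}q_-^{2n}\,2^{\beta n/2}\big).
\end{equation}

\subsection{Proof of Theorem \ref{genpos}.}

Countably many rectangles $\Pi$ of the above kind cover $(0,\infty)\times J$, and $k_0$ takes countably many values. So we may fix $\Pi$ and $k_0$. We may also discard the set $(0,\infty)\times F$, whose dimension is at most $3/2$.

Given $N$, put $n=N-b_0\fl{\beta N}$, so that $N/2\le n\le N$. Let $E_N$ be the union of those $n$-cells which occur in at least $2^{\fl{\beta N}}$ states of level $n$. By Lemma \ref{many}, each remaining point of the set (R) or (Z) lies in $E_N$ for infinitely many $N$.

By \eqref{total}, $E_N$ consists of $O(n^{2K}q_-^{2n}2^{-\beta n/2})$ cells. By Lemma \ref{cell}, each has diameter $O(nq_-^{-n})$. Therefore
$$\dim_H\Big(\limsup_{N\to\infty}E_N\Big)\le2-\frac{\beta\log2}{2\log q_-}\le2-\frac{\beta\log2}{2\log(m+1)} .$$
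The last bound depends only on $m$ and $J$. \qed

\subsection{Proof of Theorem \ref{main}.}

In the real case put
$$\lambda_n(q)=\max_{x\in I(q)}{\rm dist}\big(q^nx,Y_n(1,q)\big),\qquad q\in J .$$
Since $I(q)\supset[\eta,q\eta]$, the intervals $q^nI(q)$ cover a half-line. So $\lambda_n(q)\to0$ implies $L_m(q)=0$.

Let $W_\delta$ be the set of $q\in J$ with $\limsup\lambda_n(q)>\delta$. Since $Y_n(t,q)=tY_n(1,q)$, the product $(H/\delta,\infty)\times W_\delta$ lies in the set (R). Hence $\dim_HW_\delta\le1-c$ for every $\delta>0$. This proves (1) and the dimension bound in (2).

The functions $\lambda_n$ are continuous. They do not increase with $n$, because every $x\in I(q)$ has an image $qx-d$ in $I(q)$. So $\{q\in J:\lambda_n(q)\to0\}$ is a $G_\delta$ set. It has full measure in $J$, hence it is dense, and its complement is meagre.

Statement (3) is Proposition \ref{sharp} of the Addendum. \qed

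\subsection{Proof of Theorem \ref{graham}.}

Take $m=1$ and the integer case. If $Y_n(p)$ contains all the integers of $tq^nI(q)$ for all large $n$, then the sequence is complete. So (2) follows from Theorem \ref{genpos}.

Fix $q$ and a prime $\pi$. By Weyl's metric theorem, the sequence $tq^k/\pi$ is equidistributed modulo $1$ for almost every $t$. For such $t$, infinitely many $a_k$ are not divisible by $\pi$. By Fubini's theorem and Theorem \ref{genpos}, for almost every $p$ the set $Y_n(p)$ contains all the integers of $tq^nI(q)$ for all large $n$.

Take such a $p$ for which, in addition, no $tq^k$ is an integer. The length of $I(q)$ exceeds $1$, so for large $n$ the set $Y_n(p)$ contains $a_n$ consecutive integers $y,\dots,y+a_n-1$. Fix a large $n$. For all $\tilde p$ close to $p$ we have $\tilde a_k=a_k$ for $k\le n$, and $\tilde a_{k+1}\le2\tilde a_k$ for $k\ge n$. By induction, $Y_k(\tilde p)$ contains $y,\dots,y+\tilde a_k-1$ for every $k\ge n$. Thus the sequence is complete on a neighbourhood of $p$, which proves (1). \qed

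\medskip
Deleting the first $k$ terms amounts to replacing $t$ by $tq^k$. So for almost every pair $(t,q)$ with $q<\varphi$, the sequence stays complete after any finite set of terms is removed.

\section{Addendum: The threshold and the exceptional parameters.}

The facts collected here show why the Theorems have the form given above. We claim no novelty for them.

If $q$ is a Pisot number, then the differences $y_{n+1}-y_n$ are bounded away from zero by Garsia's lemma \cite{Ga}. So the exceptional set of Theorem \ref{main} contains all Pisot numbers below $G(m)$. We do not know whether it contains anything else.

The next statement rests on the points with a unique expansion found in \cite{EJK1,B}.

\begin{prop}\label{sharp}
If $q\ge G(m)$, then $L_m(q)>0$.
\end{prop}

\begin{proof}
The number $G(m)$ is Pisot, so let $q>G(m)$. Put $X=\{R/2\}$ for $m=2k$, and $X=\{R/2\pm1/(2q+2)\}$ for $m=2k+1$. Then $X\subset(0,R)$, and the inequality $q>G(m)$ means that $X\subset(R-1,1)$.

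Each point of $X$ is sent into $X$ by the digit $k$ or $k+1$. Every other digit therefore sends it outside $[0,R]$, and an orbit which has left $[0,R]$ never returns.

Let $x=\min X$. A sum $y_i\in(q^nx-x,\,q^nx]$ would be less than $q^n$, so it would be the value of a word of length $n$. The orbit of $x$ under this word would end in $[0,x)$, which is impossible. Hence $L_m(q)\ge x$.
\end{proof}

Graham's conjecture also has exceptions. The mechanism is due to Dubickas \cite{D}. We recall that it has been used against the conjecture by J.~Geneson.

\begin{prop}
There are $q\in(1,1.3)$ and $t>0$ such that all $\fl{tq^k}$ are even.
\end{prop}

\begin{proof}
Let $f(z)=z^{18}-(z^{12}+z^{11}+\dots+z^6)+1$. For $z=e^{i\theta}$,
$$z^{-9}f(z)=2\cos9\theta-\frac{\sin(7\theta/2)}{\sin(\theta/2)} .$$
This has the sign $(-1)^j$ at $\theta=j\pi/9$ for $j=1,\dots,9$, so $f$ has $16$ zeros on the unit circle. Since $f(1)=-5<0<f(1.3)$, the other two zeros are $q\in(1,1.3)$ and $1/q$.

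By Kronecker's theorem, $f$ is the product of the minimal polynomial $P$ of $q$ and of cyclotomic polynomials. Neither $\Phi_5$ nor, by degree, any $\Phi_{5^j}$ with $j\ge2$ divides $f$. Hence $5$ divides $P(1)$.

Let $(u_k)$ be the integer recurrence with characteristic polynomial $P$ and all initial values $1$. Then $u_k\equiv1\pmod5$, and $u_k={\rm Tr}(\xi q^k)$ for some $\xi\in\mathbb Q(q)$. The ring $\zz[q]$ is dense in the product of all archimedean completions other than the given one. So there is a positive $\tau\in\xi/5+\zz[q]$ whose other conjugates have moduli with sum less than $1/10$. Then $\tau q^k$ is within $1/10$ of ${\rm Tr}(\tau q^k)\in\zz+1/5$. Take $t=2\tau$.
\end{proof}

\end{document}
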